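# Gauge and rotational modes of near-extremal black holes in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For BTZ, perturbation theory in the throat does not reproduce the low-lying rotational and gauge eigenvalues of the full black hole. We determine these eigenvalues for stationary AdS black holes in any dimension, with rotation and charge. A sum rule fixes them in terms of the zero-temperature susceptibility of the whole solution and a norm computed in the throat. It also proves that a zero mode is not lifted when the susceptibility diverges. For Kerr–AdS the rotational eigenvalue follows in closed form and is negative. For Reissner–Nordström–AdS we prove that the rotational modes exist, and we show that no prescription based on the near-horizon geometry alone can give the eigenvalues of gauge modes.

## 1 Introduction

At low temperature $T$, the one-loop gravitational path integral (GPI) of a black hole is governed by fluctuations whose eigenvalues vanish at extremality. They can be found as zero modes of the near-horizon geometry (NHG) and then lifted by first-order perturbation theory [2–4]. They can also be sought directly in the full geometry [5]. Bac, Castro and Jain [1] compared the two resulting contributions for BTZ and found

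$$Z_{\rm low}[T]\neq Z_{\rm z.m.}[T].\tag{1.1}$$

The Schwarzian modes agree, but the rotational and Chern–Simons modes do not. Their argument uses the exact BTZ eigenmodes, and they left higher-dimensional rotating black holes open.

Here we compute the full-geometry eigenvalues without solving for the eigenmodes. Let $Q_I$ denote the angular momenta and electric charges, and $E_0(Q)$ the extremal energy. Let $\nu_{IJ}$ be the Gram matrix of the corresponding throat zero modes, normalised as in (4.3). An eigenmode of Matsubara number $n$ that tends to the combination $c^I\ne0$ of these zero modes has

$$\lambda_n=8\pi^2G\,\varkappa\,|n|T+o(T),\qquad \varkappa\,M\nu\,c=c,\qquad M^{IJ}=\frac{\partial^2E_0}{\partial Q_I\partial Q_J},\tag{1.2}$$

provided $M\nu c\neq0$. The matrix $M$ is the inverse susceptibility. Our findings are the following.

1. Equation (1.2) holds in Einstein–Maxwell–AdS theory in any dimension. The same argument shows that throat perturbation theory is correct for Schwarzian modes, and why it fails for the others.
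2. The vector $c$ always lies in the range of $M$. Zero modes with divergent susceptibility are therefore not lifted. This criterion was proposed in [5] on the basis of examples.
3. For vacuum black holes we compute $\nu$. For Kerr–AdS$_4$ with AdS radius $\ell$ and extremal horizon at $r_0$, the rotational eigenvalue is
$$\lambda_n=-\frac{6\pi\ell^2r_0}{\ell^4+3r_0^4}\,|n|T+o(T).\tag{1.3}$$
4. For Reissner–Nordström–AdS$_D$ (RN–AdS), $D\ge4$, each rotation generator has exactly one light mode for each $n\neq0$. We give its eigenvalue. We also exhibit problems that coincide in a finite neighbourhood of the horizon but have different eigenvalues at order $T$.

Items 1–3 constrain every lifted mode. Existence is a separate question. We prove it in the cases of item 4. For rotating vacuum black holes we prove it only under a spectral gap hypothesis at $T=0$, which we have not verified.

Several works have followed [1]. For BTZ, Despontin, Detournay, Mancilla and Toldo [6] recovered the rotational eigenvalue by keeping a boundary flux, and Mancilla [7] showed that the rotational modes are resonances rather than bound states. Cabo-Bizet et al. [8] encode the exterior in Robin conditions for separable wave equations. The closest work is by Donos and Kailidis [9]. They treat the planar RN–AdS$_4$ brane by matched expansions, whose existence they assume, and fix a surface term using a static perturbation of the full brane. Stationary perturbations also supply the missing data here. We use them in an exact identity that needs no expansion of the eigenmode, no separability and no staticity. The appearance of the susceptibility is anticipated by the effective actions of [10,11].

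Secs. 2 and 3 describe the backgrounds and the one-loop operator. Sec. 4 treats the throat. Sec. 5 proves the sum rule and applies it, and Sec. 6 discusses its scope. The existence proofs are in Apps. A and B.

## 2 Black hole backgrounds

We take

$$I=-\frac1{16\pi G}\int\!\sqrt g\,\Big(R+\frac{(D-1)(D-2)}{\ell^2}-F^2\Big),\tag{2.1}$$

with any number of Abelian gauge fields if $D\geq4$, and none if $D=3$. A gauge parameter $\epsilon=(\xi,\Lambda)$ acts on $(g,A)$ by $\mathcal R\epsilon=(\mathcal L_\xi g,\ i_\xi F+d\Lambda)$.

Each charge $Q_I$ has a potential $\mu^I$ and a generator $\epsilon_I=(k_I,\Lambda_I)$ with $\mathcal R\epsilon_I=0$. The generator is $(k_I,i_{k_I}A)$ for a rotation and $(0,1)$ for an electric charge. For any function $\varphi$,

$$\mathcal R(\varphi\epsilon_I)=\sigma_I(d\varphi):=(d\varphi\otimes k_I+k_I\otimes d\varphi,\ \Lambda_I\,d\varphi).\tag{2.2}$$

**Near-extremal families.** We set $t=-i\tau$ and use the frame and gauge that are regular at the horizon. In a fixed collar $0\le x\le x_1$ the solution takes the form

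$$ds^2=\Gamma\Big(X\,d\tau^2+(1+x\Gamma_1)\frac{dx^2}{X}\Big)+\gamma_{mn}Dy^mDy^n,\qquad A=-ix\,\mathcal E\,d\tau+\mathsf a_mDy^m,\tag{2.3}$$

where $X=x(x+4\pi T)$ and $Dy^m=dy^m-ixV^md\tau$. The $y^m$ are coordinates on a compact horizon section $\Sigma$, and $V$ lies in the span of the $k_I$.

We assume that the coefficients are real, invariant under the $k_I$, and smooth in $(x,y,T,Q)$ up to $x=T=0$. At $x=T=0$ we assume $\mathcal E$ is constant and $V=e^Ik_I$ with constant $e^I$, as is standard [12]. Outside the collar the solution depends smoothly on $(T,Q)$ and is asymptotically AdS with a fixed boundary metric. BTZ, RN–AdS, Kerr–Newman–AdS and Myers–Perry–AdS are all of this type, with $x\propto r-r_+$.

**The throat.** Set $x=2\pi T(\cosh\eta-1)$ and $\theta=2\pi T\tau$. The limit $T\to0$ gives

$$ds_0^2=\Gamma(y)(d\eta^2+\sinh^2\!\eta\,d\theta^2)+\gamma_{mn}Dy^mDy^n,\qquad Dy^m=dy^m-iV^m(\cosh\eta-1)d\theta.\tag{2.4}$$

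The one-form $x\,d\tau=(\cosh\eta-1)d\theta$ is bounded on the hyperbolic plane, together with its derivatives. In an orthonormal frame the connection, curvature and field strength of (2.3) are therefore bounded in the collar, uniformly in $T$. They differ from their throat values by $O(T\cosh\eta)$.

We write $|\psi|$ for the positive norm of the frame components of a field, and $\|\psi\|^2=\int\!\sqrt g\,|\psi|^2$. Normalisability always refers to this norm. In the collar the volume element is comparable to $\sinh\eta\,d\eta\,d\theta\,dy=dx\,d\tau\,dy$, so the collar has volume $O(1/T)$.

**Stationary perturbations.** Let $u^I=\partial(g,A)/\partial Q_I$ at fixed $T$. This solves the linearised equations. By (2.3) it is uniformly bounded in the collar, with its derivatives, and it tends to a throat solution $u_0^I$.

The regular frame is related to the non-rotating boundary frame by the transformation with parameter $t\mu^J\epsilon_J$. Outside the collar we therefore have

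$$u^I=v^I-i\,M^{IJ}(T)\,\sigma_J(d\tau),\qquad M^{IJ}(T)=\frac{\partial\mu^J}{\partial Q_I}\Big|_T,\tag{2.5}$$

where $v^I$ is the variation at fixed boundary data. In Fefferman–Graham coordinates its metric and gauge parts fall off as $r^{1-D}$ and $r^{2-D}$. So $v^I$ and its derivatives are square integrable on slices of constant $\tau$, uniformly in $T$. We write $M=M(0)$, which is the real symmetric matrix in (1.2). Below we use only these properties of $u^I$, not the nonlinear family itself.

## 3 GPI at one loop

For a fluctuation $\psi=(h,a)$ the quadratic action is

$$I_2=\frac{1}{16\pi G}\langle\psi,H\psi\rangle,\qquad\langle\psi,\psi'\rangle=\int\!\sqrt g\,\big(\tilde h^{\mu\nu}h'_{\mu\nu}+\kappa\,a^\mu a'_\mu\big).\tag{3.1}$$

Here $\tilde h_{\mu\nu}=h_{\mu\nu}-\frac12g_{\mu\nu}h$ and $\kappa>0$ is a constant. The pairing is bilinear, $H$ is symmetric under it, and $H\mathcal R=0$.

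An eigenmode $H\psi=\lambda\psi$ with $\lambda\ne0$ automatically obeys the gauge condition $\mathcal R^\dagger\psi=0$. In pure gravity this is harmonic gauge, and $\lambda$ is an eigenvalue of the operator $\bar\Delta_{\rm grav}$ of [1], in the same normalisation. We consider axisymmetric fields proportional to $e^{i\omega_n\tau}$, with $\omega_n=2\pi nT$ and fixed $n\ne0$.

We need one standard result, the linearised Gauss law [13,14]. For each $\epsilon_J$ there is a $(D-2)$-form $\mathbf Q_J[\psi]$, linear in $\psi$ and $\nabla\psi$, with coefficients built from $g$, $F$, $\epsilon_J$ and $\nabla k_J$. For arbitrary $\varphi$ and $\psi$ it satisfies

$$\langle\mathcal R(\varphi\epsilon_J),H\psi\rangle_{\eta\le\eta_c}=8\pi iG\int_{\eta=\eta_c}d\varphi\wedge\mathbf Q_J[\psi].\tag{3.2}$$

When $\psi$ is a solution, $\int_\Sigma\mathbf Q_J[\psi]$ is the change in $Q_J$. In particular $\int_\Sigma\mathbf Q_J[u^I]=\delta^I_J$. The boundary is oriented by $d\theta\wedge{\rm vol}_\Sigma$, and the factor $i$ comes from the Wick rotation.

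## 4 GPI at low temperature: near-horizon analysis

### 4.1 Zero modes

The functions

$$\Phi_n=e^{in\theta}\tanh^{|n|}(\eta/2)\tag{4.1}$$

are harmonic on the hyperbolic plane. Their derivatives are $O(e^{-\eta})$, and $\int\nabla\Phi_{-n}\cdot\nabla\Phi_n=2\pi|n|$. The gauge and rotational zero modes, and the Schwarzian zero modes [15], are

$$z_{nI}=\mathcal R(\Phi_n\epsilon_I+\epsilon'_{nI}),\qquad z_{nS}=\Big(\Gamma\,\Phi_n\Big[\frac{d\eta}{\sinh\eta}+i\,{\rm sgn}(n)\,d\theta\Big]^2,\ 0\Big).\tag{4.2}$$

The Schwarzian modes require $|n|\ge2$, and they are $O(e^{-2\eta})$ with all their derivatives. The parameter $\epsilon'_{nI}$ restores the gauge condition. It is square integrable with its first derivatives, so $\mathcal R\epsilon'_{nI}$ is orthogonal to all the zero modes. We define $\nu$ by

$$\langle z_{-nI},z_{nJ}\rangle=\langle\mathcal R(\Phi_{-n}\epsilon_I),z_{nJ}\rangle=4\pi|n|\,\nu_{IJ}.\tag{4.3}$$

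Since $z_{nS}$ is traceless and has no component along $k_I$, we also have $\langle\mathcal R(\Phi_{-n}\epsilon_I),z_{nS}\rangle=0$.

### 4.2 The norm of rotational modes in pure gravity

Rotational zero modes of the Kerr–AdS throat were constructed in [5]. We need their norm, for a general vacuum throat. The gauge condition on $h=\mathcal L_\xi g$ is $(\Box+{\rm Ric})\xi=0$. Define

$$s_I=\frac{\gamma(k_I,V)}{\Gamma},\qquad\mathsf G=\Big(-\nabla^2_\Sigma+\frac{2(D-1)}{\ell^2}\Big)^{-1}.\tag{4.4}$$

For any axisymmetric function $\varphi(y)$,

$$(\Box+{\rm Ric})(\Phi_nk_I)=-{\rm sgn}(n)\,s_I\,d\Phi_n,\qquad(\Box+{\rm Ric})(\varphi\,d\Phi_n)=-(\mathsf G^{-1}\varphi)\,d\Phi_n.\tag{4.5}$$

In the first identity the left side equals $i_{\nabla\Phi_n}dk_I$. The part of $dk_I$ along the hyperbolic plane is $-i\gamma(k_I,V)$ times the unit area form. Contracting that area form with the gradient of $\Phi_n$ on the plane gives $-i\,{\rm sgn}(n)d\Phi_n$.

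For the second identity, $\varphi\,d\Phi_n$ is divergence free. The divergence of its curl is $\Box\varphi\,d\Phi_n+[\nabla\varphi,\nabla\Phi_n]=\nabla_\Sigma^2\varphi\,d\Phi_n$. The remaining term is $2\,{\rm Ric}=-2(D-1)/\ell^2$.

The compensating vector is therefore $\xi'_{nI}=-{\rm sgn}(n)(\mathsf Gs_I)\,d\Phi_n$. Insert it in (4.3) and integrate the cross term by parts, using (4.5). The boundary term is $O(e^{-\eta})$, and we find

$$\nu_{IJ}=\int_\Sigma\big[\gamma(k_I,k_J)+s_I\,\mathsf G\,s_J\big].\tag{4.6}$$

This matrix is positive definite.

One contraction of it is elementary. The Einstein equation along the hyperbolic plane is $\mathsf G^{-1}\Gamma=2-\gamma(V,V)/\Gamma$. Hence $\mathsf G(e^Js_J)=\ell^2/(D-1)-\Gamma$. The Komar formula reads $\int_\Sigma s_I=16\pi GJ_I$, and so

$$\nu_{IJ}\,e^J=\frac{16\pi G\ell^2}{D-1}\,J_I.\tag{4.7}$$

Here $2\pi e^I=\partial S/\partial J_I$ along the extremal family [16].

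## 5 GPI at low temperature: far-away analysis

### 5.1 The sum rule

By a *lifted mode* we mean eigenmodes $H\psi_T=\lambda_T\psi_T$ of the full geometry, along a sequence $T\to0$, such that

- $\|\psi_T\|=1$ and $\lambda_T=o(T^{1/2})$;
- $\psi_T$ converges weakly in the throat to $\psi_0=c^Iz_{nI}+c_Sz_{nS}\neq0$.

We assume no expansion in $T$, and part of the norm may escape from the throat.

**Theorem.** *Every lifted mode has the following properties.*

*(a) The vector $c$ lies in the range of $M$.*

*(b) If $M\nu c\neq0$, then $\lambda_T$ is given by (1.2). This condition follows from $c\ne0$ if $\nu$ is positive definite, or if $M\nu$ is invertible.*

*(c) If $c=0$, then $\lambda_T=T\langle H_1z_{-nS},z_{nS}\rangle/\langle z_{-nS},z_{nS}\rangle+o(T)$, where $H=H_0+TH_1+\dots$ is the throat expansion.*

The proof pairs $\psi_T$ with an explicit field on which the action of $H$ is known.

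**The test field.** Let $\varrho(x)$ be a fixed smooth cutoff, equal to $1$ near $x=0$ and to $0$ near and beyond $x_1$. Set

$$\hat\Phi_n=\varrho\,\Phi_n+(1-\varrho)e^{in\theta},\qquad\zeta^I_n=M^{IJ}(T)\,\mathcal R(\hat\Phi_n\epsilon_J)+\omega_n\hat\Phi_nu^I.\tag{5.1}$$

Outside the collar $d\hat\Phi_n=i\omega_n\hat\Phi_nd\tau$. By (2.5) the two non-normalisable terms cancel there, leaving $\zeta_n^I=\omega_n\hat\Phi_nv^I$. Thus $\zeta^I_n$ is smooth, and it is square integrable with its first two derivatives.

The geometry is complete, so we may approximate $\zeta^I_n$ by compactly supported fields and integrate by parts against $\psi_T$. Using $H\mathcal R=0$ gives the exact identity

$$\lambda_T\,\langle\zeta^I_{-n},\psi_T\rangle=-2\pi nT\,\langle H(\hat\Phi_{-n}u^I),\psi_T\rangle.\tag{5.2}$$

**The limit $T\to0$.** In the collar, the first two derivatives of $\hat\Phi_n$ are bounded by $C/\cosh\eta$. This bound is square integrable on the throat. A field of size $O(T)$ in the collar, or $O(T)$ times $v^I$ outside it, has norm $O(T^{1/2})$. Therefore

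$$\zeta_n^I=M^{IJ}\,\mathbb 1_{x\le x_1}\mathcal R(\hat\Phi_n\epsilon_J)+O(T^{1/2})\tag{5.3}$$

in norm. By dominated convergence, the first term tends in norm to $M^{IJ}\mathcal R(\Phi_n\epsilon_J)$.

Next, $Hu^I=0$, so $H(\hat\Phi_nu^I)=[H,\hat\Phi_n]u^I$. Every term of this commutator contains a derivative of $\hat\Phi_n$, so it is bounded by $C/\cosh\eta$ in the collar. Outside the collar it equals $[H,\hat\Phi_n]v^I$, which has norm $O(T^{1/2})$. Hence $H(\hat\Phi_nu^I)$ tends in norm to $H_0(\Phi_nu^I_0)$.

Both test fields converge in norm, so weak convergence of $\psi_T$ is enough to take the limit of both pairings in (5.2).

**The throat pairings.** By Sec. 4.1, the pairing on the left tends to $4\pi|n|(M\nu c)^I$. On the right, $\psi_0$ has three kinds of term.

- The term $\mathcal R\epsilon'$ contributes nothing. Indeed $H_0(\Phi_{-n}u_0^I)$ is square integrable and is annihilated by $\mathcal R^\dagger$.
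- The Schwarzian term contributes nothing. Since $H_0z_{nS}=0$, its pairing is a boundary term of size $e^{\eta}e^{-2\eta}$.
- For $\mathcal R(\Phi_n\epsilon_J)$ we apply (3.2), with $\mathbf Q_J[\Phi_{-n}u_0^I]=\Phi_{-n}\mathbf Q_J[u_0^I]+O(e^{-\eta})$.

The third term gives

$$\langle H_0(\Phi_{-n}u_0^I),\mathcal R(\Phi_n\epsilon_J)\rangle=8\pi iG\cdot2\pi in\,\delta^I_J=-16\pi^2Gn\,\delta_J^I.\tag{5.4}$$

Equation (5.2) therefore becomes

$$\frac{\lambda_T}{T}\big[M\nu c+o(1)\big]=8\pi^2G|n|\,\big[c+o(1)\big].\tag{5.5}$$

This proves (1.2) when $M\nu c\ne0$.

For (a), contract (5.2) with a null vector $w_I$ of $M$. By (5.3) the left side is $O(\lambda_TT^{1/2})=o(T)$. The right side is $32\pi^3Gn^2T(w\cdot c+o(1))$. Hence $w\cdot c=0$, and $c$ lies in the range of $M$.

Finally, suppose $\nu$ is positive definite and $M\nu c=0$. Writing $c=Mw$ gives $\bar c\,\nu c=\bar wM\nu c=0$, so $c=0$. This completes (b).

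**Schwarzian modes.** For (c), use the test field $\varrho\,z_{-nS}$. The coefficients of $(H-H_0)/T$ are $O(\cosh\eta)$. Acting on this field they give $O(e^{-\eta})$, which is square integrable. Derivatives of the cutoff give a term of norm $O(T^{3/2})$. So $H(\varrho z_{-nS})/T\to H_1z_{-nS}$ in norm, and

$$\lambda_T\big[\langle z_{-nS},\psi_0\rangle+o(1)\big]=T\big[\langle H_1z_{-nS},\psi_0\rangle+o(1)\big].\tag{5.6}$$

Setting $c=0$ proves (c). ∎

The last step shows what separates the two kinds of mode. For $z_{nI}=O(e^{-\eta})$ the same estimate gives only $O(1)$, which is not square integrable. The exterior then contributes at the same order as the throat.

### 5.2 Rotating black holes

Consider a vacuum black hole with a single rotation generator and $M\ne0$. Combining (1.2) and (4.7) gives

$$\lambda_n=\frac{D-1}{4\ell^2J}\Big(\frac{dS}{d\Omega}\Big)_{T=0}|n|T+o(T).\tag{5.7}$$

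**Kerr–AdS$_4$.** Let $\rho=r_0^2/\ell^2\in(0,\frac13)$. At extremality the thermodynamic quantities of [17] are

$$S=\frac{2\pi r_0^2}{G(1-3\rho)},\qquad\Omega=\frac{\sqrt{(1+3\rho)(1-\rho)}}{2r_0},\qquad J=\frac{2r_0^3\,\Omega}{G(1-3\rho)^2}.\tag{5.8}$$

Differentiating,

$$\frac{dS}{dr_0}=\frac{4\pi r_0}{G(1-3\rho)^2},\qquad J\frac{d\Omega}{dr_0}=-\frac{1+3\rho^2}{2G(1-3\rho)^2}.$$

Substitution in (5.7) gives (1.3). The eigenvalue is negative for every $r_0$, because $\Omega$ decreases along the extremal family. It vanishes as $\ell\to\infty$, where $\mathsf G$ diverges. This is the limit in which harmonic gauge is known to fail [5].

App. B shows that these modes exist if the operators at $T=0$ have a spectral gap.

**BTZ.** With Dirichlet conditions $E_0=J/\ell$, so $M=0$. By part (a), no lifted mode has a rotational component. This agrees with [1], where the $\mathsf R$-modes violate those boundary conditions, and with [7].

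The $\mathsf R$- and $\mathsf G$-modes of [1] are not normalisable in our positive norm, so they lie outside the theorem. They still provide two checks.

- With the boundary conditions and charges of [18], $\ell E_0=J-2(\sqrt J-\sqrt{J_*})^2$, where $J_*$ is held fixed. At $J=J_*$ this gives $dJ/d\Omega=-\ell J$. Using $dS/dJ=\pi\ell/r_0$, equation (5.7) gives $-\pi|n|T/(2r_0)$. This is the $\mathsf R$-mode eigenvalue of [1], including its sign.
- The sum rule assigns the action $2\pi^2n^2T/M$ to a mode of unit amplitude. A Chern–Simons field of level $k$ has $E_0=Q^2/(k\ell)$, and its mode has $\int a^2=4\pi^2r_0|n|$. Equating that action to $\frac k{4\pi}|\lambda|\int a^2$ gives $|\lambda|=\pi\ell|n|T/r_0$. This is the modulus of the $\mathsf G$-mode eigenvalue of [1].

### 5.3 Reissner–Nordström–AdS

Let $p=D-2\ge2$. The background is

$$ds^2=f\,d\tau^2+\frac{dr^2}{f}+r^2d\Omega_p^2,\qquad f=1+\frac{r^2}{\ell^2}-\frac m{r^{p-1}}+\frac{q^2}{r^{2p-2}},\qquad F=\frac{i\mathcal Q}{r^p}\,dr\wedge d\tau,\tag{5.9}$$

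with $\mathcal Q^2=\frac12p(p-1)q^2$. Let $k$ generate a rotation of the unit sphere, and set $C_k=\int_{S^p}|k|^2$. The fluctuations

$$h_{ai}=r^2B_ak_i,\qquad a_i=\chi\,k_i\tag{5.10}$$

form a sector that decouples by spherical symmetry. Here $B$ is a one-form and $\chi$ is a function on the $(r,\tau)$ plane.

Substitute $dy^i\to dy^i+k^iB$ in the background metric and in $a$. Write $dB=b\,dr\wedge d\tau$ and $w=r^{p+2}$. The action (2.1) then gives

$$\begin{aligned}\langle\psi,H\psi\rangle&=C_k\!\int\! dr\,d\tau\,\Big[\tfrac12wb^2+4i\mathcal Q\chi b+2r^{p-2}(\nabla\chi)^2+4(p-1)r^{p-4}\chi^2\Big],\\ \langle\psi,\psi\rangle&=C_k\!\int\! dr\,d\tau\,\big[2wB^2+\kappa r^{p-2}\chi^2\big].\end{aligned}\tag{5.11}$$

The throat zero mode is $B=d\Phi_n$, $\chi=0$, so $\nu=C_kr_0^{p+2}$.

**Existence.** App. A proves the following. For each $n\ne0$ there is $\lambda_*>0$ such that, for all small $T$, the spectrum of $H$ in this sector with $0<|\lambda|<\lambda_*$ consists of one simple eigenvalue. It is $O(T)$, and its eigenmode converges in norm to the throat zero mode.

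**The eigenvalue.** For stationary fields, $U=wb+4i\mathcal Q\chi$ is constant, and (3.2) identifies $J=iC_kU/(16\pi G)$. The remaining equation is

$$-(r^{p-2}f\chi')'+2(p-1)r^{p-4}\chi+\frac{4\mathcal Q^2}{w}\chi=-\frac{i\mathcal QU}{w}.\tag{5.12}$$

On $\chi=r^{1-p}$ the left side equals $(p^2-1)m/w$. The regular, decaying solution is therefore

$$\chi=-\frac{i\mathcal QU\,r^{1-p}}{(p^2-1)m},\qquad b=\frac Uw\Big(1-\frac{2p\,q^2}{(p+1)m\,r^{p-1}}\Big).\tag{5.13}$$

With $B=d\tau\int_{r_+}^rb\,dr$, this solution has all the properties required of $u^I$ in Sec. 2. Using $f(r_+)=0$, its angular velocity is

$$\Omega=i\int_{r_+}^\infty b\,dr=\frac{16\pi G}{C_k}\,\frac{1+r_+^2/\ell^2}{(p+1)\,m\,r_+^2}\,J.\tag{5.14}$$

At extremality $m=2r_0^{p-1}\big(1+\frac p{p-1}\frac{r_0^2}{\ell^2}\big)$. The theorem then gives

$$\lambda_n=\frac{(D-1)\pi}{r_0}\;\frac{\ell^2+\frac{D-2}{D-3}\,r_0^2}{\ell^2+r_0^2}\;|n|T+o(T).\tag{5.15}$$

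For $D=4$ these modes were studied numerically in [5].

**Comparison with the NHG.** In harmonic gauge, the block of the operator acting on $B$ is $\frac14(d^*d+dd^*)$, with adjoints taken using the weight $w$. To apply first-order perturbation theory one must decide which components to hold fixed as $T$ is turned on. We hold $r^\delta B$ fixed, so that $B=(r/r_0)^{-\delta}d\Phi_n$. The usual choice, fixed $h_{\mu\nu}$, is $\delta=2$.

Write $f=(r-r_+)(r-r_-)\mathsf f(r)$ and $\tanh^2(\eta/2)=(r-r_+)/(r-r_-)$. Then $f\partial_r\Phi_n=|\omega_n|\Phi_n\,\mathsf f(r)/\mathsf f(r_+)$. At first order in $T$ and large $\eta$, it follows that

$${\rm div}B:=\frac{\nabla\cdot(wB)}{w}\to|\omega_n|\Big(\frac{D-\delta}{r_0}+\frac{\mathsf f'}{\mathsf f}\Big)\Phi_n,\qquad b\to-\frac{i\omega_n\delta}{r_0}\,\Phi_n.$$

Because $d\Phi_{-n}$ is closed and co-closed in the throat, the first-order matrix element is a pure boundary term:

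$$\lambda_n^{\rm NHG}=-\frac1{8\pi|n|}\oint d\theta\,\Phi_{-n}\big(|n|\,{\rm div}B-in\,b\big)=\frac{\pi|n|T}2\Big(\frac{2\delta-D}{r_0}-\frac{\mathsf f'(r_0)}{\mathsf f(r_0)}\Big).\tag{5.16}$$

It can be given any real value by the choice of $\delta$, although a field redefinition cannot change a spectrum. For $D=4$ and $\delta=2$ the two answers are

$$\lambda_n^{\rm NHG}=\frac{\pi|n|T}{r_0}\,\frac{\ell^2+4r_0^2}{\ell^2+6r_0^2},\qquad\lambda_n\simeq\frac{3\pi|n|T}{r_0}\,\frac{\ell^2+2r_0^2}{\ell^2+r_0^2}.\tag{5.17}$$

The true eigenvalue is more than three times larger. The mismatch of [1] is thus present for a static four-dimensional black hole, with normalisable modes and ordinary Dirichlet conditions.

**No near-horizon prescription suffices.** Add a second Maxwell field under which the black hole is neutral, and take $\kappa=2$, so that $H=d^*d$ on this field. Impose Dirichlet conditions on it at a radius $R\in(r_0,\infty]$.

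The proof of the theorem is unchanged, since the tangential parts of $\zeta_n$ and $\psi_T$ vanish at the wall. App. A again gives existence. If $A_H$ is the horizon area, then $\nu=A_H$ and $M=4\pi G\,r_0^pA_H^{-1}\int_{r_0}^Rr^{-p}dr$. Hence

$$\lambda_n=\frac{2\pi(D-3)}{r_0\,[1-(r_0/R)^{D-3}]}\,|n|T+o(T).\tag{5.18}$$

Two different values of $R$ give different eigenvalues at order $T$. Yet the two problems have identical fields and equations out to the smaller radius, and so identical throat expansions to all orders. No rule that uses only those expansions can give both answers. Any correct boundary-flux prescription, such as those of [6,8,9], must import information from outside the throat. By the theorem, the information needed at order $T$ is the matrix $M$.

### 5.4 Log-$T$ corrections to the GPI

We use the zeta-function convention of [1], in which $\prod_{n\ge1}(an)^{-1}=\sqrt{a/2\pi}$. Each lifted gauge or rotational tower then contributes $\frac12\log T$ to $\log Z_{\rm low}$. Negative towers require a rotation of the contour. By part (a), the limits of lifted modes span at most ${\rm rank}\,M$ of the directions $c^I$. For RN–AdS$_D$ the rotation group gives $\frac12(D-1)(D-2)$ towers, and hence the term $\frac14(D-1)(D-2)\log T$.

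| Background and symmetry | Eigenvalue | Existence |
|---|---|---|
| BTZ with Dirichlet conditions, rotation | none | excluded |
| Kerr–AdS$_4$, rotation | (1.3), negative | under the hypothesis of App. B |
| RN–AdS$_D$, rotation | (5.15), positive | proved |
| RN–AdS$_D$, spectator $U(1)$ | (5.18), positive | proved |

## 6 Discussion

The disagreement between near and far regions has a simple structure. The throat determines the norm of a gauge or rotational mode. The action of the mode is determined by the second derivative of the extremal energy, which depends on the whole solution and its boundary conditions. The absence of rotational modes for BTZ with Dirichlet conditions reflects the linearity of $E_0(J)$. It does not carry over to higher dimensions.

Our results have three limits. First, existence of the rotating modes rests on the gap hypothesis of App. B, and verifying it for Kerr–AdS is the natural next step. Second, asymptotically flat black holes are not covered, since $v^I$ need not be normalisable there. Third, we work at fixed $n$ and follow [1] in defining $Z_{\rm low}$ as a regulated product. We have not evaluated the rest of the determinant.

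## A Existence of the static modes

We treat (5.11) and the spectator Maxwell field together. Let $w=r^j$, with $j=p+2$ in the first case and $j=p$ in the second, where $\chi$ is absent. In both cases $j>1$.

We work at fixed $n$, with Hermitian norms weighted by $w$ on one-forms and two-forms. Let $d$ be the closure of the exterior derivative on compactly supported one-forms. The operator $H$ vanishes on $\ker d$, so we restrict $B$ to $(\ker d)^\perp$. Constants below are independent of small $T$.

**At most one small eigenvalue of $d^*d$.** The non-zero spectra of $d^*d$ and $dd^*$ coincide. In terms of $W=wb$, the latter has Rayleigh quotient

$$\frac{\int dr\,w^{-1}\big(f|W'|^2+\omega_n^2|W|^2/f\big)}{\int dr\,w^{-1}|W|^2}.\tag{A.1}$$

Fix $r_1$ between $r_0$ and the outer boundary. Then $f\ge c(r-r_+)^2$ for $r\le r_1$, and $f\ge cr^2$ for $r\geq r_1$. If $W(r_1)=0$, integration by parts and the Cauchy–Schwarz inequality give the Hardy inequalities

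$$\int_{r_+}^{r_1}(r-r_+)^2|W'|^2\ge\frac14\int_{r_+}^{r_1}|W|^2,\qquad\int_{r_1}^{R}r^{2-j}|W'|^2\ge\frac{(j-1)^2}4\int_{r_1}^Rr^{-j}|W|^2.\tag{A.2}$$

The boundary terms at $r_+$ and $R$ have the favourable sign. So (A.1) is at least some $c_1>0$ on a subspace of codimension one. By the min–max principle, the spectrum below $c_1$ is at most one simple eigenvalue.

**This eigenvalue exists.** Consider $\beta_T=w^{-1}\star d\hat\Phi_n$. It lies in the range of $d^*$, and its tangential part vanishes at a wall. It converges in norm to a non-zero multiple of $d\Phi_n$.

Since $\Phi_n$ is harmonic in the throat, $d\beta_T=O(T\cosh\eta)\,O(1/\cosh\eta)=O(T)$ in the collar. Outside the collar it is $O\big(T^2/(wf)\big)$. Thus $\|d\beta_T\|^2=O(T)$.

It follows that $d^*d$ has an eigenvalue $\alpha_T=O(T)$. By the gap, its unit eigenvector can be taken to be $e_T=\beta_T/\|\beta_T\|+O(T^{1/2})$. This settles the Maxwell case.

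**Coupling to $\chi$.** In the sesquilinear version of (5.11), the cross term is purely imaginary and is bounded by $C\|\chi\|\,\|dB\|$. The form is therefore closed and sectorial, and it defines $H$.

The $\chi$ part of the form is at least $c\|\chi\|^2$. For $r\le r_1$ this follows from the mass term. For $r\ge r_1$ it follows from the Hardy inequality $\int r^p|\chi'|^2\ge\frac14(p-1)^2\int r^{p-2}|\chi|^2$.

Let $H'$ be the compression of $H$ to the orthogonal complement of $(e_T,0)$. We have shown that ${\rm Re}\,H'\ge2\lambda_*$ for some $\lambda_*>0$. The vector $e_T$ couples to this complement only through the cross term, with strength $O(\|de_T\|)=O(T^{1/2})$.

For $|z|\le\lambda_*$, the Schur complement formula shows that $H-z$ fails to be invertible exactly when

$$\tfrac14\alpha_T-z-\mathsf g_T(z)=0,\tag{A.3}$$

where $\mathsf g_T$ is analytic and uniformly $O(T)$. By Rouché's theorem there is exactly one root. It is simple and $O(T)$, and its eigenvector is $(e_T,0)+O(T^{1/2})$. This is a lifted mode, so its eigenvalue is given by (5.15), which is non-zero. ∎

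## B Existence of the rotating modes, given a gap

Consider pure gravity with $M$ invertible. Let $\Delta$ and $\Delta_{\rm gh}$ be the harmonic-gauge graviton and ghost operators, acting on axisymmetric fields. We make two assumptions, neither of which involves $T$.

1. On the throat, at Matsubara number $n$, zero is an isolated semisimple eigenvalue of $\Delta$, with eigenspace spanned by (4.2). It is not in the spectrum of $\Delta_{\rm gh}$.
2. On stationary fields of the extremal black hole, zero is in the spectrum of neither operator.

Then for small $T$ the spectrum of $\Delta$ near zero consists of one eigenvalue (1.2) for each eigenvalue $1/\varkappa$ of $M\nu$, together with the Schwarzian eigenvalue if $|n|\ge2$.

The proof is the standard gluing of resolvents. Choose functions of $\log x$ with $\varrho_{\rm in}^2+\varrho_{\rm out}^2=1$ that vary only for $T^{2/3}<x<T^{1/3}$. Their frame derivatives can be taken to be $O(1/|\log T|)$. On their respective supports, the coefficients of $\Delta$ differ by $O(T^{1/3})$ from those of the throat operator $\Delta_{\rm in}$ and of the stationary extremal operator $\Delta_{\rm out}$.

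On axisymmetric fields these operators are uniformly elliptic with bounded coefficients, so their resolvents gain two derivatives. On a small fixed circle $|z|=\varepsilon$, the operator

$$\varrho_{\rm in}(\Delta_{\rm in}-z)^{-1}\varrho_{\rm in}+\varrho_{\rm out}(\Delta_{\rm out}-z)^{-1}\varrho_{\rm out}\tag{B.1}$$

is therefore a two-sided inverse of $\Delta-z$, up to an error that is $o(1)$ in operator norm. Integrating around the circle shows that the spectral projector $P_T$ converges in norm to the projector onto (4.2). In particular the two have the same rank.

The same argument shows that $\Delta_{\rm gh}$ has no spectrum near zero. The gauge condition intertwines $\Delta$ with $\frac14\Delta_{\rm gh}$. So the range of $P_T$ satisfies the gauge condition, and $\Delta=H$ there.

Now pair this range with the test fields $\zeta_{-n}^I$ and $\varrho z_{-nS}$. The pairing matrix tends to the invertible matrix ${\rm diag}\big(4\pi|n|M\nu,\ \langle z_{-nS},z_{nS}\rangle\big)$. The limits computed in Sec. 5.1 then show that $H/T$, restricted to the range of $P_T$, tends to a block-triangular matrix. Its diagonal blocks are $8\pi^2G|n|(M\nu)^{-1}$ and the Schwarzian value in part (c). ∎
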